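\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\powerset}{\mathscr{P}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\club}{\mathrm{club}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Sp}}
\newcommand{\parity}{\mathrm{par}}
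\newcommand{\res}{\upharpoonright}
\newcommand{\concat}{{}^\frown}

\begin{document}

\title{Every Strong Partition Cardinal Has the Very Strong Partition Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
$\ZF$ proves that if $\kappa$ is an uncountable cardinal and $\kappa \rightarrow (\kappa)^\kappa_2$, then $\kappa \rightarrow (\kappa)^\kappa_\lambda$ for all $\lambda < \kappa$. Thus the strong partition measure is always $\kappa$-complete. $\ZF$ also proves that every strong partition cardinal $\kappa$ satisfies wellordered club uniformization and almost everywhere short length club uniformization. In particular, every function $\Phi : [\kappa]^\kappa \rightarrow \kappa$ is continuous almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Ramsey's theorem provides homogeneous sets for colorings of sets of a fixed finite size. Erd\H{o}s and Rado showed that the axiom of choice refutes its analogs for colorings of infinite sets. Without choice, these infinite exponent partition relations are a rich source of structure. Kleinberg \cite{Kleinberg-Strong} discovered that they produce measurable cardinals, and they have since become a basic tool in the analysis of cardinals under the axiom of determinacy, $\AD$. (See \cite{Kleinberg-Book} and \cite{Jackson-Handbook}.)

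For a set of ordinals $X$, let $[X]^\epsilon$ be the set of subsets of $X$ of ordertype $\epsilon$. The relation $\kappa \rightarrow (\kappa)^\epsilon_\lambda$ says that every $\Phi : [\kappa]^\epsilon \rightarrow \lambda$ is constant on $[H]^\epsilon$ for some $H \in [\kappa]^\kappa$. An uncountable cardinal $\kappa$ has the strong partition property if $\kappa \rightarrow (\kappa)^\kappa_2$. It has the very strong partition property if $\kappa \rightarrow (\kappa)^\kappa_\lambda$ for all $\lambda < \kappa$. Under $\AD$, Martin proved that $\omega_1$ has both properties, and Kechris, Kleinberg, Moschovakis, and Woodin \cite{KKMW} found such cardinals cofinally in $\Theta$. Each of the two properties has served as the definition of a strong partition cardinal. For instance, \cite{Chan-Introduction} uses two colors while \cite{HKW} uses fewer than $\kappa$ colors. Here the term will always refer to two colors.

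A strong partition cardinal $\kappa$ carries a natural ultrafilter $\mu$ on $[\kappa]^\kappa$, the strong partition measure, whose large sets are generated by the clubs of $\kappa$. The very strong partition property is the assertion that $\mu$ is $\kappa$-complete. An intersection of fewer than $\kappa$ many clubs is a club, so the whole difficulty lies in selecting a club for each of the given large sets. The following examples show how this difficulty has been avoided in the known cases.

Suppose $\epsilon, \lambda < \kappa$ and $\Phi : [\kappa]^\epsilon \rightarrow \lambda$. Color a set of ordertype $\epsilon + \epsilon$ according to whether $\Phi$ agrees on its two halves. A homogeneous set must give agreement, since otherwise $\kappa$ many consecutive blocks would receive distinct values below $\lambda$. Any two blocks can be compared to a third which lies above both. So $\kappa \rightarrow (\kappa)^{\epsilon + \epsilon}_2$ implies $\kappa \rightarrow (\kappa)^\epsilon_\lambda$. When $\epsilon = \kappa$, there is no room for a second block.

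Suppose countable choice holds. Then countably many clubs can be selected, and so $\kappa \rightarrow (\kappa)^\kappa_2$ implies $\kappa \rightarrow (\kappa)^\kappa_\omega$. For $\omega_1$ many colors, this reasoning needs choice for families indexed by $\omega_1$, which is false under $\AD$.

Suppose $\AD$ holds and $\kappa = \omega_1$. Then clubs can be coded by reals, and games and boundedness can take the place of choice. In this setting, Chan and Jackson \cite{CJ-Definable} proved a stronger selection principle, almost everywhere short length club uniformization, in which the families of clubs are indexed by sequences of length less than $\kappa$. They used it to show that every $\Phi : [\omega_1]^{\omega_1} \rightarrow \omega_1$ is continuous almost everywhere. Chan, Jackson, and Trang \cite{CJT} later derived several results on partition measures from partition relations alone. Their continuity theorem for $[\omega_1]^{\omega_1}$, however, takes this selection principle as a hypothesis in addition to $\DC$ and the strong partition property.

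One is led to the following questions. To the author's knowledge, both have been open even over $\ZF + \DC$.

\begin{question}\label{main questions}
Assume $\ZF$ and let $\kappa$ be a strong partition cardinal. Must $\kappa$ have the very strong partition property?

Must $\kappa$ satisfy almost everywhere short length club uniformization?
\end{question}

Both answers are positive. One step of the proof resembles an argument in the work of Chan and Jackson \cite{CJ-Destruction} on the destruction of $\AD$ by forcing. They color a sequence by whether it belongs to the ground model, and they identify the homogeneous color by exhibiting a single sequence. They then write an arbitrary real into the homogeneous set by keeping some terms of a fixed sequence and discarding the rest, and homogeneity forces this real into the ground model. Here there is no ground model. A failure of completeness instead gives an ordinal valued measurement of how thin a subset of $\kappa$ is, which will be called a gauge. An arbitrary function on $\kappa$ is written into a fixed set by keeping and discarding alternate intervals, and the partition property is applied to the function being written. This shows that the gauge of a set is controlled by bounded stretches of the set. Stretches from two different subsets of one homogeneous set are then spliced together to contradict homogeneity. The main result is:

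\medskip
\noindent\textbf{Theorem \ref{main theorem}.}
\textit{Assume $\ZF$. If $\kappa$ is a strong partition cardinal, then $\kappa \rightarrow (\kappa)^\kappa_\lambda$ for all $\lambda < \kappa$, and the strong partition measure is $\kappa$-complete.}
\medskip

The selection principles and continuity will be derived from this theorem. (The subscript $*$ restricts to sequences of the correct type, which are defined in Section \ref{partition measures}.)

\medskip
\noindent\textbf{Theorem \ref{short uniformization}.}
\textit{Assume $\ZF$. Let $\kappa$ be a strong partition cardinal and let $R \subseteq [\kappa]^{<\kappa}_* \times \club_\kappa$ be downward closed. There is a club $C$ so that $R(\ell, C \setminus (\sup \ell + 1))$ for all $\ell \in [C]^{<\kappa}_* \cap \dom(R)$.}
\medskip

\noindent\textbf{Theorem \ref{continuity}.}
\textit{Assume $\ZF$. Let $\kappa$ be a strong partition cardinal and $\Phi : [\kappa]^\kappa_* \rightarrow \kappa$. There is a club $C$ so that for all $f, g \in [C]^\kappa_*$ and $\alpha < \kappa$, if $\Phi(f) < f(\alpha)$ and $f \res \alpha = g \res \alpha$, then $\Phi(f) = \Phi(g)$.}
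\medskip

All arguments take place in $\ZF$. Neither countable choice nor the wellfoundedness of any ultrapower is assumed.

\section{Partition Measures}\label{partition measures}

The material of this section is standard. (See \cite{Jackson-Handbook} and \cite{Chan-Introduction}.) Proofs are included so that the absence of choice can be checked.

A set of ordinals is identified with its increasing enumeration. Capital letters are used when it is regarded as a set and lower case letters when it is regarded as a function. For $X \subseteq \kappa$, $\Lim(X)$ is the set of limit points of $X$ below $\kappa$, and $\cl(X) = X \cup \Lim(X)$. Note that $X \setminus \beta = \{\alpha \in X : \alpha \geq \beta\}$. An ordinal $\alpha$ is closed under a function $g$ if $g(\beta) < \alpha$ for all $\beta < \alpha$.

\begin{definition}\label{correct type}
An increasing function $f : \epsilon \rightarrow \kappa$ has the correct type if $f(\alpha) > \sup (f \res \alpha)$ for every $\alpha < \epsilon$, and there is a $k : \epsilon \times \omega \rightarrow \kappa$ so that each $\langle k(\alpha,n) : n \in \omega\rangle$ is strictly increasing with supremum $f(\alpha)$. Let $[X]^\epsilon_*$ be the set of $f \in [X]^\epsilon$ of the correct type and let $[X]^{<\kappa}_* = \bigcup_{\epsilon < \kappa} [X]^\epsilon_*$.

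Write $\kappa \rightarrow_* (\kappa)^\kappa_\lambda$ if every $\Phi : [\kappa]^\kappa_* \rightarrow \lambda$ is constant on $[C]^\kappa_*$ for some club $C \subseteq \kappa$.

If $\kappa$ is regular and uncountable and $C \subseteq \kappa$ is a club with enumeration $c$, let $\widehat{C} = \{c(\omega \cdot \alpha + \omega) : \alpha < \kappa\}$.
\end{definition}

If $f$ has the correct type, then $f(\alpha) > \alpha$ and $\cof(f(\alpha)) = \omega$ for all $\alpha$, and every subsequence of $f$ has the correct type. The set $\widehat{C}$ has the correct type, and hence so does every increasing function into $\widehat{C}$. Also $\cl(\widehat{C}) = \Lim(C)$. If $\ell$ and $h$ have the correct type and $\sup \ell < h(0)$, then the concatenation $\ell \concat h$ has the correct type.

\begin{fact}\label{two forms}
(1) Every strong partition cardinal is regular.

\noindent (2) If $\kappa$ is regular and uncountable, then $\kappa \rightarrow (\kappa)^\kappa_\lambda$ if and only if $\kappa \rightarrow_* (\kappa)^\kappa_\lambda$.
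\end{fact}

\begin{proof}
(1) Split $\kappa$ into $\cof(\kappa)$ many bounded intervals. Color $X \in [\kappa]^\kappa$ by whether its first two elements lie in the same interval. A homogeneous set is not contained in one interval, so it meets each interval at most once. Hence $\cof(\kappa) = \kappa$.

(2) Suppose $\kappa \rightarrow_* (\kappa)^\kappa_\lambda$ and $\Phi : [\kappa]^\kappa \rightarrow \lambda$. If $\Phi$ is constant on $[C]^\kappa_*$, then it is constant on $[\widehat{C}]^\kappa$.

Suppose $\kappa \rightarrow (\kappa)^\kappa_\lambda$ and $\Phi : [\kappa]^\kappa_* \rightarrow \lambda$. For $x \in [\kappa]^\kappa$, let $x'(\alpha) = \sup_{n \in \omega} x(\omega \cdot \alpha + n)$. Then $x' \in [\kappa]^\kappa_*$. Let $H$ be homogeneous for $x \mapsto \Phi(x')$. Let $f \in [\Lim(H)]^\kappa_*$ and let $k$ be as in Definition \ref{correct type}. Recursively, let $x(\omega \cdot \alpha + n)$ be the least element of $H$ which is above $k(\alpha,n)$, above $\sup (f \res \alpha)$, and above $x(\omega \cdot \alpha + m)$ for all $m < n$. This ordinal is below $f(\alpha)$. So $x \in [H]^\kappa$ and $x' = f$. Thus $\Phi$ is constant on $[\Lim(H)]^\kappa_*$.
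\end{proof}

For the rest of the paper, $\kappa$ is a strong partition cardinal. Both forms of the partition relation for two colors will be used. By composing with the enumeration of $X$, one sees that a coloring of $[X]^\kappa$ by two colors has a homogeneous set inside $X$, for any $X \in [\kappa]^\kappa$.

\begin{definition}\label{measure}
The strong partition measure $\mu$ consists of those $A \subseteq [\kappa]^\kappa_*$ which contain $[C]^\kappa_*$ for some club $C$. It is an ultrafilter by Fact \ref{two forms}. Unless another ultrafilter is named, ``almost all'' and ``almost everywhere'' refer to $\mu$.

A function $\Psi$ on $[\kappa]^\kappa_*$ is club invariant if $\Psi(e) = \Psi(e')$ whenever $\{\alpha : e(\alpha) = e'(\alpha)\}$ contains a club.
\end{definition}

For club invariant functions, completeness follows from the interleaving argument which is used to study ultrapowers of strong partition cardinals. This argument goes back to Martin and Kleinberg.

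\begin{fact}\label{invariant functions}
Let $\gamma < \kappa$. Every club invariant function from $[\kappa]^\kappa_*$ into $\gamma$ or into $\powerset(\gamma)$ is constant almost everywhere.
\end{fact}

\begin{proof}
Let $\Psi : [\kappa]^\kappa_* \rightarrow \gamma$ be club invariant. For $h \in [\kappa]^\kappa_*$, let $h^0(\alpha) = h(2 \cdot \alpha)$ and $h^1(\alpha) = h(2 \cdot \alpha + 1)$. Let $P(h) = 0$ if $\Psi(h^0) = \Psi(h^1)$ and $P(h) = 1$ otherwise. Let $C$ be a club homogeneous for $P$.

Suppose $e, e' \in [C]^\kappa_*$ and $e(\alpha) < e'(\alpha)$ for all $\alpha$. Let $d$ enumerate the club of ordinals closed under $e'$. Define $h(2 \cdot \alpha) = e(d(\alpha))$ and $h(2 \cdot \alpha + 1) = e'(d(\alpha))$. For $\beta < \alpha$, one has $h(2 \cdot \beta + 1) < d(\alpha) < h(2 \cdot \alpha)$. So $h \in [C]^\kappa_*$. On the club of fixed points of $d$, $h^0$ agrees with $e$ and $h^1$ agrees with $e'$. Therefore $\Psi(e) = \Psi(e')$ if and only if the homogeneous color is $0$.

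Fix $f \in [C]^\kappa_*$. For $\eta < \kappa$, let $e_\eta(\alpha) = f((\eta + 1) \cdot \alpha + \eta)$. If $\eta < \eta'$, then $e_\eta$ is everywhere below $e_{\eta'}$. If the homogeneous color were $1$, then $\eta \mapsto \Psi(e_\eta)$ would inject $\kappa$ into $\gamma$. So the color is $0$. Any two members of $[C]^\kappa_*$ are everywhere below a common member of $[\widehat{C}]^\kappa$. Hence $\Psi$ is constant on $[C]^\kappa_*$.

Now let $\Psi : [\kappa]^\kappa_* \rightarrow \powerset(\gamma)$ be club invariant. Let $A$ be the set of $i < \gamma$ so that $i \in \Psi(e)$ for almost all $e$. Let $\Psi'(e)$ be the least element of the symmetric difference of $\Psi(e)$ and $A$, or $\gamma$ if $\Psi(e) = A$. By the first part applied to $\gamma + 1$, $\Psi'$ is constant almost everywhere. By the definition of $A$, its constant value is not below $\gamma$. So $\Psi(e) = A$ for almost all $e$.
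\end{proof}

\section{Gauges and Their Spectra}\label{gauges}

This section will extract a gauge from a failure of the very strong partition property and show that any gauge is controlled by bounded stretches.

\begin{definition}\label{gauge}
Let $\gamma < \kappa$ be an infinite regular cardinal. A $\gamma$-gauge is a function $\varphi : [\kappa]^\kappa \rightarrow \gamma$ with the following properties.

\noindent (G1) If $Y \subseteq X$, then $\varphi(X) \leq \varphi(Y)$.

\noindent (G2) For all $X \in [\kappa]^\kappa$ and $i < \gamma$, there is a $Y \in [X]^\kappa$ with $\varphi(Y) > i$.
\end{definition}

\begin{fact}\label{failure gives gauge}
If $\kappa \rightarrow (\kappa)^\kappa_\lambda$ fails for some $\lambda < \kappa$, then there is a $\gamma$-gauge for some infinite regular $\gamma < \kappa$.
\end{fact}

\begin{proof}
Suppose $\Phi : [\kappa]^\kappa \rightarrow \lambda$ has no homogeneous set. Let $m(X) = \min\{\Phi(Y) : Y \in [X]^\kappa\}$. Then $m$ satisfies (G1). Given $X$, color $Y \in [X]^\kappa$ by whether $\Phi(Y) = m(X)$. A set $H \subseteq X$ which is homogeneous for this coloring is not homogeneous for $\Phi$, so $m(H) > m(X)$. Hence $s(X) = \sup\{m(Y) : Y \in [X]^\kappa\}$ is not attained and is a limit ordinal less than or equal to $\lambda$.

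Pick $X_0$ so that $\delta = s(X_0)$ is as small as possible. Then $s(Y) = \delta$ for all $Y \in [X_0]^\kappa$. Let $\gamma = \cof(\delta)$ and let $\langle \delta_i : i < \gamma \rangle$ be increasing and cofinal in $\delta$. Let $x$ enumerate $X_0$. Define $\varphi(X)$ to be the least $i$ with $m(x[X]) \leq \delta_i$. Then $\varphi$ is a $\gamma$-gauge.
\end{proof}

For the rest of this section, fix a $\gamma$-gauge $\varphi$. The sets $X_h$ in the next proof play the role of the sequences $f_z$ which code a real $z$ in \cite{CJ-Destruction}.

\begin{lemma}\label{stretch lemma}
For each $X \in [\kappa]^\kappa$, there are an $i < \gamma$ and a $t : \kappa \rightarrow \kappa$, with $t(\alpha) > \alpha$ for all $\alpha$, which have the following property: if $Y \in [\kappa]^\kappa$ and $X \cap [\alpha, t(\alpha)) \subseteq Y$ for unboundedly many $\alpha < \kappa$, then $\varphi(Y) \leq i$.
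\end{lemma}

\begin{proof}
For $h \in [\Lim(X)]^\kappa_*$, let
$$X_h = X \cap \bigcup_{\xi < \kappa} [h(2 \cdot \xi), h(2 \cdot \xi + 1)).$$
Each of these intervals meets $X$, so $X_h \in [\kappa]^\kappa$.

Claim: There are an $i < \gamma$ and a club $E \subseteq \Lim(X)$ so that $\varphi(X_h) \leq i$ for all $h \in [E]^\kappa_*$.

Suppose the claim fails. Call a club $E \subseteq \Lim(X)$ $i$-valid if $\varphi(X_h) > i$ for all $h \in [E]^\kappa_*$. By $\kappa \rightarrow_* (\kappa)^\kappa_2$, there is an $i$-valid club for each $i < \gamma$. Say that $e \in [\kappa]^\kappa_*$ captures $i$ if there are an $i$-valid club $E$ and a club $D$ so that for all $\alpha \in D$, the interval $(\alpha, e(\alpha))$ contains at least two elements of $\widehat{E}$. If $E$ is $i$-valid, then every $e \in [\Lim(\widehat{E})]^\kappa_*$ captures every $j \leq i$.

It will be shown that no $e$ captures every $i < \gamma$. Fix $e$. Let $D_0$ be the club of those $\alpha \in \Lim(X)$ which are closed under $e$. Let
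$$Z = X \setminus \bigcup_{\alpha \in D_0} [\alpha, e(\alpha)).$$
If $\alpha < \alpha'$ are consecutive elements of $D_0$, then $X \cap [e(\alpha), \alpha')$ is a nonempty subset of $Z$. So $Z \in [\kappa]^\kappa$. The map $\beta \mapsto \varphi(Z \setminus \beta)$ from $\kappa$ into $\gamma$ is nondecreasing. Since $\kappa$ is regular and $\gamma < \kappa$, it is eventually constant. Let $i < \gamma$ be its largest value.

Suppose $E$ and $D$ witness that $e$ captures this $i$. One may assume $D \subseteq D_0$. Let $d$ enumerate $D$. Let $p_\xi < q_\xi$ be the first two elements of $\widehat{E}$ above $d(\xi)$. Then
$$d(\xi) < p_\xi < q_\xi < e(d(\xi)) < d(\xi + 1).$$
Define $h(2 \cdot \xi) = q_\xi$ and $h(2 \cdot \xi + 1) = p_{\xi + 1}$. This is an increasing function into $\widehat{E}$, so $h \in [E]^\kappa_*$. Since $D$ is closed, each $z \in Z \setminus d(0)$ belongs to $[d(\xi), d(\xi + 1))$ for some $\xi$. By the definition of $Z$, $z \geq e(d(\xi))$. Thus $z \in [q_\xi, p_{\xi + 1})$. This shows $Z \setminus d(0) \subseteq X_h$. By (G1), $\varphi(X_h) \leq \varphi(Z \setminus d(0)) \leq i$. This is impossible because $E$ is $i$-valid. So $e$ does not capture $i$.

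Let $\Psi(e)$ be the least $i < \gamma$ which $e$ does not capture. $\Psi$ is club invariant. For each $i < \gamma$, $\Psi(e) > i$ for almost all $e$. This contradicts Fact \ref{invariant functions} and proves the claim.

Fix $i$ and $E$ as in the claim. Let $t(\alpha)$ be the second element of $\widehat{E}$ above $\alpha$. Suppose $Y \in [\kappa]^\kappa$ and $A = \{\alpha : X \cap [\alpha, t(\alpha)) \subseteq Y\}$ is unbounded. Recursively, let $\alpha_\xi$ be the least element of $A$ which is at least $\sup_{\zeta < \xi} t(\alpha_\zeta)$. Let $h(2 \cdot \xi) < h(2 \cdot \xi + 1)$ be the first two elements of $\widehat{E}$ above $\alpha_\xi$. Then $h \in [E]^\kappa_*$ and $X_h \subseteq Y$. Hence $\varphi(Y) \leq \varphi(X_h) \leq i$.
\end{proof}

One would like to consider the shortest stretches of $X$ which bound the gauge. Since ultrapowers of $\kappa$ are not assumed to be wellfounded, there may be no shortest ones. The next definition instead records the bounds given by stretches of every length.

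\begin{definition}\label{spectrum}
Let $\nu$ be the set of $A \subseteq \kappa$ so that $\sup(f \res \gamma) \in A$ for almost all $f \in [\kappa]^\kappa_*$. Then $\nu$ is an ultrafilter on $\kappa$. It contains every club and the set $S = \{\alpha < \kappa : \cof(\alpha) = \gamma\}$. In particular, its members are unbounded.

A start is a function $e : \kappa \rightarrow \kappa$ with $e(\alpha) \geq \alpha$ for all $\alpha$. The identity function $\id$ and all members of $[\kappa]^\kappa_*$ are starts. For $X \in [\kappa]^\kappa$, a start $e$, and $g : \kappa \rightarrow \kappa$, let
$$b(X,e,g) = \sup\{\varphi(Y) : Y \in [\kappa]^\kappa \text{ and } X \cap [e(\alpha), g(\alpha)) \subseteq Y \text{ for $\nu$-almost all $\alpha$}\}.$$
This is an ordinal less than or equal to $\gamma$. The spectrum of $X$ at $e$ is
$$\Spec(X,e) = \{b(X,e,g) : g \in {}^\kappa\kappa\} \cap \gamma.$$
Let $\Spec(X) = \Spec(X,\id)$.
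\end{definition}

\begin{fact}\label{spectrum properties}
Let $X \in [\kappa]^\kappa$ and let $e$ be a start.

\noindent (1) If $i$ and $t$ are as in Lemma \ref{stretch lemma} for $X$, then $b(X,e,t \circ e) \leq i$. Hence $\Spec(X,e) \neq \emptyset$.

\noindent (2) Suppose $b(X,e,g) < \gamma$. Then $X \cap [e(\alpha), g(\alpha)) \neq \emptyset$ for $\nu$-almost all $\alpha$, and the supremum defining $b(X,e,g)$ is unchanged if $Y$ is required to be a subset of $X$. Hence each element of $\Spec(X,e)$ is the supremum of a nonempty subset of $\{\varphi(Y) : Y \in [X]^\kappa\}$ and is at least $\varphi(X)$.

\noindent (3) Suppose $j = b(X,e,g) < \gamma$. Let $X' \in [\kappa]^\kappa$ and let $e'$ be a start so that for $\nu$-almost all $\alpha$,
$$X \cap [e(\alpha), g(\alpha)) = X' \cap [e'(\alpha), g(\alpha)).$$
Then $j \in \Spec(X',e')$ and $\Spec(X,e) \setminus j = \Spec(X',e') \setminus j$.
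\end{fact}

\begin{proof}
(1) If $A \in \nu$, then $e[A]$ is unbounded. So Lemma \ref{stretch lemma} applies to each $Y$ which appears in the definition of $b(X,e,t \circ e)$.

(2) If $\nu$-almost all of the stretches $X \cap [e(\alpha), g(\alpha))$ were empty, then every $Y \in [\kappa]^\kappa$ would appear in the supremum, and (G2) would give $b(X,e,g) = \gamma$. So $\nu$-almost all of them are nonempty. If $Y$ contains $\nu$-almost all of these stretches, then so does $Y \cap X$. Therefore $Y \cap X$ is unbounded, and $\varphi(Y \cap X) \geq \varphi(Y)$ by (G1).

(3) Write $g' \leq_\nu g$ if $g'(\alpha) \leq g(\alpha)$ for $\nu$-almost all $\alpha$. If $g' \leq_\nu g$, then $b(X,e,g') \geq j$. Otherwise $g \leq_\nu g'$ and $b(X,e,g') \leq j$. Hence
$$\Spec(X,e) \setminus j = \{b(X,e,g') : g' \leq_\nu g\} \cap \gamma.$$
If $g' \leq_\nu g$, then intersecting both sides of the hypothesis with $g'(\alpha)$ shows that $b(X,e,g') = b(X',e',g')$. In particular $b(X',e',g) = j$. So the displayed equation also holds for $X'$ and $e'$, and the two right hand sides are equal.
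\end{proof}

\section{The Very Strong Partition Property}\label{very strong}

This section will show that there are no gauges. When $\gamma = \omega$, a gauge gives a nonprincipal ultrafilter on $\omega$. This ultrafilter assigns a parity to each spectrum, as in the classical proof that such an ultrafilter refutes $\omega \rightarrow (\omega)^\omega_2$. When $\gamma > \omega$, the ordinals of cofinality $\gamma$ and those of cofinality $\omega$ provide two places at which stretches can be inserted independently.

\begin{lemma}\label{no countable gauge}
There is no $\omega$-gauge.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is an $\omega$-gauge. Let $W$ be the set of $B \subseteq \omega$ so that $\varphi(\ran(f)) \in B$ for almost all $f \in [\kappa]^\kappa_*$. $W$ is an ultrafilter. If it were principal, then $\varphi$ would be constant on $[\widehat{C}]^\kappa$ for some club $C$, which violates (G2). For $A \subseteq \omega$, let $\parity(A) \in 2$ be the parity of $|A \cap n|$ for $W$-almost all $n$. Since $W$ is nonprincipal, removing one element from $A$ changes $\parity(A)$. Let $H \in [\kappa]^\kappa$ be homogeneous for $X \mapsto \parity(\Spec(X))$.

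Claim: For all $X \in [H]^\kappa$, $\Spec(X)$ has only one element.

Suppose $n = b(X,\id,g)$ is the second element of $\Spec(X)$. A finite supremum of a nonempty set of natural numbers is attained. So by Fact \ref{spectrum properties} (2), there is a $Y \in [X]^\kappa$ with $\varphi(Y) = n$ so that $Y \cap [\alpha, g(\alpha)) = X \cap [\alpha, g(\alpha))$ for $\nu$-almost all $\alpha$. By Fact \ref{spectrum properties} (3), $\Spec(Y) \setminus n = \Spec(X) \setminus n$. By Fact \ref{spectrum properties} (2), $\Spec(Y)$ has no element below $\varphi(Y) = n$. Thus $\Spec(Y)$ is obtained from $\Spec(X)$ by removing the least element. This contradicts the homogeneity of $H$ and proves the claim.

Let $i$ and $t$ be given by Lemma \ref{stretch lemma} for $H$. By (G2), pick $X \in [H]^\kappa$ with $\varphi(X) > i$. Let $g$ be the function given by Lemma \ref{stretch lemma} for $X$ and let $n = b(X,\id,g)$. By Fact \ref{spectrum properties} (1) and (2), $i < n < \omega$. Let $D$ be the club of ordinals closed under $t \circ g$. If $\alpha < \alpha'$ belong to $D$, then $\alpha < g(\alpha) < t(g(\alpha)) < \alpha'$. Define
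$$Y = \bigcup_{\alpha \in D} \Big( \big(X \cap [\alpha, g(\alpha))\big) \cup \big(H \cap [g(\alpha), t(g(\alpha)))\big) \Big).$$
For all $\alpha \in D$, $Y \cap [\alpha, g(\alpha)) = X \cap [\alpha, g(\alpha))$. By Fact \ref{spectrum properties} (2) and (3), $Y \in [H]^\kappa$ and $n \in \Spec(Y)$.

Suppose $Y' \in [\kappa]^\kappa$ contains $Y \cap [\alpha, t(g(\alpha)))$ for $\nu$-almost all $\alpha$. Then $Y'$ contains $H \cap [\beta, t(\beta))$ for unboundedly many $\beta$, namely $\beta = g(\alpha)$ for those $\alpha$ which also lie in $D$. So $\varphi(Y') \leq i$. This shows that $b(Y,\id,t \circ g) \leq i < n$. Hence $\Spec(Y)$ has at least two elements, contrary to the claim.
\end{proof}

\begin{definition}\label{generic spectrum}
Let $\varphi$ be a $\gamma$-gauge and $X \in [\kappa]^\kappa$. Since $\nu$ contains the clubs, the map $e \mapsto \Spec(X,e)$ from $[\kappa]^\kappa_*$ into $\powerset(\gamma)$ is club invariant. By Fact \ref{invariant functions}, it is constant almost everywhere. Let $\Spec^*(X)$ be its constant value.

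For nonempty $A, B \subseteq \gamma$, let $A \sim B$ if there is a $j \in A \cap B$ with $A \setminus j = B \setminus j$. This is an equivalence relation. (For transitivity, use the larger of the two witnesses.)
\end{definition}

\begin{lemma}\label{splicing}
Suppose $\varphi$ is a $\gamma$-gauge and $\gamma > \omega$. Let $X, Z \in [\kappa]^\kappa$ and let $e$ be a start. Then there is a $Y \in [X \cup Z]^\kappa$ so that $\Spec(Y) \sim \Spec(X,e)$ and $\Spec^*(Y) \sim \Spec^*(Z)$.
\end{lemma}

\begin{proof}
Let $t_X$ and $t_Z$ be functions given by Lemma \ref{stretch lemma} for $X$ and $Z$. Let $g = t_X \circ e$. By Fact \ref{spectrum properties} (1), $b(X,e,g) < \gamma$. Let $D$ be the club of ordinals closed under both $g$ and $t_Z$. Recall that $S$ is the set of ordinals below $\kappa$ of cofinality $\gamma$. For $\alpha \in D$, let
$$Y_\alpha = \begin{cases}
X \cap [e(\alpha), g(\alpha)) & \quad \alpha \in S \\
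Z \cap [\alpha, t_Z(\alpha)) & \quad \alpha \notin S
\end{cases}$$
and let $Y = \bigcup_{\alpha \in D} Y_\alpha$. If $\alpha < \alpha'$ are consecutive elements of $D$, then $g(\alpha)$ and $t_Z(\alpha)$ are below $\alpha'$, and $Y \cap [\alpha, \alpha') = Y_\alpha$.

For all $\alpha \in D \cap S$, one has $Y \cap [\alpha, g(\alpha)) = X \cap [e(\alpha), g(\alpha))$. Since $D \cap S \in \nu$, Fact \ref{spectrum properties} (2) and (3) imply that $Y$ is unbounded and $\Spec(Y) \sim \Spec(X,e)$.

Pick $f \in [D]^\kappa_*$ so that $\Spec(Y,f) = \Spec^*(Y)$ and $\Spec(Z,f) = \Spec^*(Z)$. Each $f(\alpha)$ has cofinality $\omega$, so $f(\alpha) \in D \setminus S$. Hence for all $\alpha < \kappa$,
$$Y \cap [f(\alpha), t_Z(f(\alpha))) = Z \cap [f(\alpha), t_Z(f(\alpha))).$$
By Fact \ref{spectrum properties} (1) and (3), $\Spec(Y,f) \sim \Spec(Z,f)$.
\end{proof}

\begin{lemma}\label{no uncountable gauge}
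There is no $\gamma$-gauge with $\gamma > \omega$.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is such a gauge. Define $P : [\kappa]^\kappa \rightarrow 2$ by
$$P(X) = \begin{cases}
0 & \quad \Spec(X) \sim \Spec^*(X) \\
1 & \quad \text{otherwise}
\end{cases}$$
and let $H \in [\kappa]^\kappa$ be homogeneous for $P$. Let $A = \Spec^*(H)$.

Pick $e \in [\kappa]^\kappa_*$ with $\Spec(H,e) = A$. Lemma \ref{splicing}, applied with $X = Z = H$ and this $e$, gives a $Y \in [H]^\kappa$ with $\Spec(Y) \sim A \sim \Spec^*(Y)$. So the homogeneous color is $0$.

Now let $X \in [H]^\kappa$ be arbitrary. Lemma \ref{splicing}, applied to $X$ with $Z = H$ and $e = \id$, gives a $Y \in [H]^\kappa$ with $\Spec(Y) \sim \Spec(X)$ and $\Spec^*(Y) \sim A$. Since $P(Y) = 0$, it follows that
\begin{equation}\label{constant tail}
\Spec(X) \sim A \quad \text{for all } X \in [H]^\kappa.
\end{equation}

Suppose $A$ is bounded in $\gamma$. By (G2), there is an $X \in [H]^\kappa$ with $\varphi(X) > \sup A$. By Fact \ref{spectrum properties} (2), $\Spec(X) \cap A = \emptyset$. This contradicts (\ref{constant tail}).

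So $A$ is unbounded. Let $\langle a_\xi : \xi < \gamma \rangle$ enumerate $A$ and let $B = \bigcup_{\xi < \gamma} [a_{4 \cdot \xi}, a_{4 \cdot \xi + 2})$. By the partition property, there is an $X \in [H]^\kappa$ so that $T = \{\varphi(Y) : Y \in [X]^\kappa\}$ is either contained in $B$ or disjoint from $B$. In the first case, $T$ misses each interval $[a_{4 \cdot \xi + 2}, a_{4 \cdot \xi + 3}]$, so no $a_{4 \cdot \xi + 3}$ is the supremum of a subset of $T$. In the second case, $T$ misses each interval $[a_{4 \cdot \xi}, a_{4 \cdot \xi + 1}]$, so no $a_{4 \cdot \xi + 1}$ is the supremum of a subset of $T$. In both cases, Fact \ref{spectrum properties} (2) implies that $A \setminus \Spec(X)$ is unbounded in $\gamma$. This again contradicts (\ref{constant tail}).
\end{proof}

\begin{theorem}\label{main theorem}
Assume $\ZF$. If $\kappa$ is a strong partition cardinal, then $\kappa \rightarrow (\kappa)^\kappa_\lambda$ for all $\lambda < \kappa$, and the strong partition measure is $\kappa$-complete.
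\end{theorem}

\begin{proof}
The first statement follows from Fact \ref{failure gives gauge}, Lemma \ref{no countable gauge}, and Lemma \ref{no uncountable gauge}. By Fact \ref{two forms}, one also has $\kappa \rightarrow_* (\kappa)^\kappa_\lambda$ for all $\lambda < \kappa$.

Let $\lambda < \kappa$ and let $\langle A_i : i < \lambda \rangle$ be a sequence of members of $\mu$. For $f \in [\kappa]^\kappa_*$, let $\Phi(f)$ be the least $i$ with $f \notin A_i$, or $\lambda$ if there is no such $i$. By $\kappa \rightarrow_* (\kappa)^\kappa_{\lambda + 1}$, $\Phi$ is constant almost everywhere. Since each $A_i \in \mu$, the constant value is $\lambda$. Hence $\bigcap_{i < \lambda} A_i \in \mu$.
\end{proof}

\section{Club Uniformization and Continuity}\label{uniformization}

\begin{definition}\label{downward closed}
Let $\club_\kappa$ be the set of club subsets of $\kappa$. A relation $R \subseteq I \times \club_\kappa$ is downward closed if $R(a,C)$ implies $R(a,D)$ for every club $D \subseteq C$. Let $\dom(R) = \{a \in I : (\exists C) R(a,C)\}$.

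For $f \in [\kappa]^\kappa_*$ and $\alpha < \kappa$, define $\drop(f,\alpha) \in [\kappa]^\kappa_*$ by $\drop(f,\alpha)(\beta) = f(\alpha + \beta)$. The length of $\ell \in [\kappa]^{<\kappa}_*$ is denoted $|\ell|$.
\end{definition}

If $R$ is downward closed and $a \in \dom(R)$, then $R(a,\cl(h))$ holds for almost all $h$. In the proofs below, one may assume $\dom(R) = I$ by relating each $a \notin \dom(R)$ to every club. The technique of coloring a function by whether the closure of its tail is a suitable club comes from the work of Chan, Jackson, and Trang. (See \cite{CJ-Definable} and \cite{CJT}.)

\begin{corollary}\label{wellordered uniformization}
(Wellordered club uniformization) Let $R \subseteq \kappa \times \club_\kappa$ be downward closed. There is a function $\Lambda : \dom(R) \rightarrow \club_\kappa$ so that $R(\alpha, \Lambda(\alpha))$ for all $\alpha \in \dom(R)$.
\end{corollary}

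\begin{proof}
Assume $\dom(R) = \kappa$. For $f \in [\kappa]^\kappa_*$, let $P(f) = 0$ if $R(\alpha, \cl(\drop(f,1)))$ for all $\alpha < f(0)$. Let $P(f) = 1$ otherwise. Let $C$ be a club homogeneous for $P$ and let $\beta = \min \widehat{C}$. By Theorem \ref{main theorem}, there is an $h \in [C \setminus (\beta + 1)]^\kappa_*$ so that $R(\alpha,\cl(h))$ for all $\alpha < \beta$. Then $P(\langle \beta \rangle \concat h) = 0$, so the homogeneous color is $0$.

Fix $f \in [C]^\kappa_*$ and let $\Lambda(\alpha) = \cl(\drop(f,\alpha + 1))$. Since $\alpha < f(\alpha)$ and $P(\drop(f,\alpha)) = 0$, one has $R(\alpha,\Lambda(\alpha))$.
\end{proof}

\begin{corollary}\label{normality}
If $\Phi : [\kappa]^\kappa_* \rightarrow \kappa$ and $\Phi(f) < f(0)$ for almost all $f$, then $\Phi$ is constant almost everywhere.
\end{corollary}

\begin{proof}
Otherwise, Corollary \ref{wellordered uniformization} gives clubs $\langle C_\alpha : \alpha < \kappa \rangle$ so that $\Phi$ omits the value $\alpha$ on $[C_\alpha]^\kappa_*$. Let $D$ be their diagonal intersection. Pick $f \in [D]^\kappa_*$ with $\Phi(f) < f(0)$. Then $f \in [C_{\Phi(f)}]^\kappa_*$, which is impossible.
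\end{proof}

The next fact is the known diagonalization for clubs which have already been selected. It does not use Theorem \ref{main theorem}.

\begin{fact}\label{diagonalization}
Let $J \subseteq [\kappa]^{<\kappa}_*$ and $\Lambda : J \rightarrow \club_\kappa$. There is a club $C$ so that $C \setminus (\sup \ell + 1) \subseteq \Lambda(\ell)$ for all $\ell \in J \cap [C]^{<\kappa}_*$.
\end{fact}

\begin{proof}
Set $\Lambda(\ell) = \kappa$ for $\ell \notin J$. For $f \in [\kappa]^\kappa_*$, let $P(f) = 0$ if $f(\beta) \in \Lambda(f \res \alpha)$ for all $\alpha \leq \beta < \kappa$. Let $P(f) = 1$ otherwise. Let $E$ be a club homogeneous for $P$. Recursively, let $f(\beta)$ be the supremum of the first $\omega$ elements above $\sup(f \res \beta)$ of the club $E \cap \bigcap_{\alpha \leq \beta} \Lambda(f \res \alpha)$. These $\omega$-sequences witness that $f$ and its initial segments have the correct type. Since $f \in [E]^\kappa_*$ and $P(f) = 0$, the homogeneous color is $0$.

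Let $C = \Lim(E)$ and $\ell \in [C]^{<\kappa}_*$. Let $h$ enumerate $\widehat{E} \setminus (\sup \ell + 1)$. Then $P(\ell \concat h) = 0$, so $\ran(h) \subseteq \Lambda(\ell)$. Since $\Lambda(\ell)$ is closed, it contains $\cl(h) = C \setminus (\sup \ell + 1)$.
\end{proof}

The set $[\kappa]^{<\kappa}_*$ need not be wellorderable, so Corollary \ref{wellordered uniformization} does not apply to it directly. The following proof finds a club on which a single witness serves all the sequences below any given bound.

\begin{theorem}\label{short uniformization}
Assume $\ZF$. Let $\kappa$ be a strong partition cardinal and let $R \subseteq [\kappa]^{<\kappa}_* \times \club_\kappa$ be downward closed. There is a club $C$ so that $R(\ell, C \setminus (\sup \ell + 1))$ for all $\ell \in [C]^{<\kappa}_* \cap \dom(R)$.
\end{theorem}

\begin{proof}
Assume $\dom(R) = [\kappa]^{<\kappa}_*$. Call $\ell \in [\kappa]^{<\kappa}_*$ tame if there is a club $D$ so that $R(m,D)$ for all $m \in [\cl(\ell)]^{<\kappa}_*$. If $\ell$ is tame and $\cl(\ell') \subseteq \cl(\ell)$, then $\ell'$ is tame.

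Claim: There is an $f \in [\kappa]^\kappa_*$ so that $f \res \beta$ is tame for all $\beta < \kappa$.

Suppose not. For each $f \in [\kappa]^\kappa_*$, let $\beta_f$ be least so that $f \res \beta_f$ is not tame. Note that $\beta_{f'} = \beta_f$ whenever $f'$ extends $f \res \beta_f$. Let $P(f) = 0$ if $R(f \res \alpha, \cl(\drop(f,\beta_f)))$ for all $\alpha \leq \beta_f$. Let $P(f) = 1$ otherwise. Let $E$ be a club homogeneous for $P$. Pick $f \in [E]^\kappa_*$ and let $\ell = f \res \beta_f$. By Theorem \ref{main theorem}, there is an $h \in [E \setminus (\sup \ell + 1)]^\kappa_*$ so that $R(\ell \res \alpha, \cl(h))$ for all $\alpha \leq \beta_f$. Then $P(\ell \concat h) = 0$, so the homogeneous color is $0$.

Let $J$ be the set of $m \in [E]^{<\kappa}_*$ all of whose proper initial segments are tame. For $m \in J$, let $f_m$ be $m$ followed by the enumeration of $\widehat{E} \setminus (\sup m + 1)$. Let $\Lambda(m) = \cl(\drop(f_m, \beta_{f_m}))$. Since $|m| \leq \beta_{f_m}$ and $P(f_m) = 0$, one has $R(m,\Lambda(m))$. By Fact \ref{diagonalization}, there is a club $E' \subseteq E$ so that $R(m, E' \setminus (\sup m + 1))$ for all $m \in J \cap [E']^{<\kappa}_*$.

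Now pick $f \in [E']^\kappa_*$ and let $\ell = f \res \beta_f$. Let $m \in [\cl(\ell)]^{<\kappa}_*$ and $\alpha < |m|$. Since $\sup(m \res \alpha) < m(\alpha) \leq \sup \ell$, there is a $\beta < \beta_f$ with $\sup(m \res \alpha) < \ell(\beta)$. Then
$$\cl(m \res \alpha) \subseteq \cl(\ell) \cap \ell(\beta) = \cl(\ell \res \beta).$$
As $\ell \res \beta$ is tame, so is $m \res \alpha$. This shows that $[\cl(\ell)]^{<\kappa}_* \subseteq J \cap [E']^{<\kappa}_*$. By downward closure, the club $E' \setminus (\sup \ell + 1)$ witnesses that $\ell$ is tame. This contradicts the definition of $\beta_f$ and proves the claim.

Fix $f$ as in the claim. By Corollary \ref{wellordered uniformization}, there is a sequence $\langle D_\beta : \beta < \kappa \rangle$ so that $D_\beta$ witnesses that $f \res \beta$ is tame. For $m \in [\cl(f)]^{<\kappa}_*$, let $\Lambda'(m) = D_\beta$, where $\beta$ is least so that $\ran(m) \subseteq \cl(f \res \beta)$. Then $R(m,\Lambda'(m))$. Apply Fact \ref{diagonalization} to $\Lambda'$ and let $C$ be the intersection of the resulting club with $\cl(f)$.
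\end{proof}

The passage from uniformization to continuity, and from continuity to the first part of Corollary \ref{decompositions}, follows the argument given for $\omega_1$ under $\AD$ in \cite{CJ-Definable}.

\begin{theorem}\label{continuity}
Assume $\ZF$. Let $\kappa$ be a strong partition cardinal and $\Phi : [\kappa]^\kappa_* \rightarrow \kappa$. There is a club $C$ so that for all $f, g \in [C]^\kappa_*$ and $\alpha < \kappa$, if $\Phi(f) < f(\alpha)$ and $f \res \alpha = g \res \alpha$, then $\Phi(f) = \Phi(g)$.
\end{theorem}

\begin{proof}
For $\ell \in [\kappa]^{<\kappa}_*$ and a club $D$, let $R(\ell,D)$ assert that one of the following holds.

\noindent (a) $h \mapsto \Phi(\ell \concat h)$ is constant on $[D \setminus (\sup \ell + 1)]^\kappa_*$.

\noindent (b) $\Phi(\ell \concat h) \geq h(0)$ for all $h \in [D \setminus (\sup \ell + 1)]^\kappa_*$.

$R$ is downward closed. If (b) holds for no club, then $\Phi(\ell \concat h) < h(0)$ for almost all $h$, and Corollary \ref{normality} gives a club for which (a) holds. So $\dom(R) = [\kappa]^{<\kappa}_*$. Let $C$ be given by Theorem \ref{short uniformization}.

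Suppose $f, g \in [C]^\kappa_*$, $\Phi(f) < f(\alpha)$, and $\ell = f \res \alpha = g \res \alpha$. Then $R(\ell, C \setminus (\sup \ell + 1))$ holds. Both $\drop(f,\alpha)$ and $\drop(g,\alpha)$ belong to $[C \setminus (\sup \ell + 1)]^\kappa_*$, and the first of them refutes (b). So (a) holds and $\Phi(f) = \Phi(g)$.
\end{proof}

The second part of the next corollary returns to the coloring of \cite{CJ-Destruction}, with $\kappa$ many inner models in place of one ground model.

\begin{corollary}\label{decompositions}
Assume $\ZF$ and let $\kappa$ be a strong partition cardinal. Suppose $\powerset(\kappa) = \bigcup_{\alpha < \kappa} A_\alpha$. Then some $A_\alpha$ is in bijection with $\powerset(\kappa)$.

If each $A_\alpha$ has the form $\powerset(\kappa) \cap M$ for an inner model $M$ of $\ZF$, then some $A_\alpha$ is equal to $\powerset(\kappa)$.
\end{corollary}

\begin{proof}
For $f \in [\kappa]^\kappa_*$, let $\Phi(f)$ be the least $\alpha$ with $\ran(f) \in A_\alpha$. Let $C$ be given by Theorem \ref{continuity}. Fix $f \in [C]^\kappa_*$ and let $\alpha = \Phi(f)$. Note that $\alpha < f(\alpha)$. For $z : \kappa \rightarrow 2$, let
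$$f_z = (f \res \alpha) \concat \langle f(\alpha + 2 \cdot \xi + z(\xi)) : \xi < \kappa \rangle.$$
Then $f_z \in [C]^\kappa_*$ and $f_z \res \alpha = f \res \alpha$, so $\Phi(f_z) = \alpha$. Thus $z \mapsto \ran(f_z)$ injects ${}^\kappa 2$ into $A_\alpha$, and the Cantor--Schr\"oder--Bernstein theorem gives the first statement. If $A_\alpha = \powerset(\kappa) \cap M$, then $f$ and $f_z$ belong to $M$. Hence $z \in M$ for every $z : \kappa \rightarrow 2$.
\end{proof}

\begin{question}\label{arbitrary colors}
Assume $\ZF$ and let $\kappa$ be a strong partition cardinal. Suppose $I$ is a set which does not surject onto $\kappa$. Must every $\Phi : [\kappa]^\kappa_* \rightarrow I$ be constant almost everywhere?
\end{question}

Theorem \ref{main theorem} gives a positive answer when $I$ is wellorderable. The argument in the last paragraph of the proof of Fact \ref{invariant functions} extends this to any $I \subseteq \powerset(\lambda)$ with $\lambda < \kappa$. The construction of a gauge uses a wellordering of the colors, so the general case is not addressed by the method above.

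\end{document}
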